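# Boundedness of rational difference equations is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear fractional difference equation of arbitrary order with nonnegative coefficients, and show that the problem of determining its boundedness character has no algorithmic solution. We construct an equation of fixed order in which one coefficient varies, and for which it is undecidable whether all solutions are bounded. We also show that it is undecidable, given only the positions of the nonzero coefficients, whether all solutions are bounded for all values of the coefficients. Both results come from a simulation of piecewise linear programs by a single scalar recurrence.

## 1. Introduction

Much of the theory of rational difference equations concerns the recurrence

$$x_n=\frac{\alpha+\sum_{i\in I}\beta_i x_{n-i}}{A+\sum_{j\in J}B_j x_{n-j}}\tag{1}$$

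with nonnegative coefficients, and the first question about it is whether its solutions are bounded. The program of Camouzis and Ladas [3, 4] divides this into two problems. The first is to determine the *special cases*, that is, the patterns of nonzero coefficients, in which all solutions are bounded whatever the coefficients are. The second is to describe, in the other special cases, the coefficients for which all solutions are bounded.

For order three, the first problem had been reduced to a single special case by 2012 [9]. For arbitrary order there are sufficient conditions for boundedness [4, 12], and unbounded solutions have been constructed for particular families, for example in [8]. To our knowledge, no general criterion has been found for either problem, and neither has been shown to be unsolvable.

We show that both problems are unsolvable. Theorem 5.1 treats the second problem, with the order and all coefficients but one fixed. In particular, the region of boundedness need not be described by finitely many polynomial inequalities. Theorem 6.1 treats the first problem, and implies that no decidable sufficient condition on $I$ and $J$ is also necessary.

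Undecidability of stability is known for piecewise affine and saturated linear systems [1, 2], and more recently for polynomial vector fields [7, 13]. These results use many variables and coefficients of both signs, whereas (1) has one variable, one division and no subtraction.

We use several existing ideas. Taking logarithms to turn sums into maxima is known as ultradiscretization [14]. Several unknowns are stored in the residue classes of a single one in [6]. Our Lemma 4.3 starts from the backward iteration used for the boundedness criteria of [4], and the use of Turing machine mortality to control all initial conditions comes from [1, 2]. The main new step is to show that every unbounded solution of a suitable equation organizes itself into a computation.

## 2. Definitions and notation

In (1), the sets $I$ and $J$ are nonempty finite sets of positive integers. From now on all the displayed coefficients, including $\alpha$ and $A$, are positive, as are the initial conditions. Our negative results then apply all the more to nonnegative coefficients. The special case $(I,J)$ is *bounded* if all solutions are bounded for all positive coefficients.

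We write $x^+=\max(x,0)$ and $x\mathbin{\dot-}y=(x-y)^+$. An *expression* is a function built from variables and $0$ using $+$, $-$ and $\max$. Expressions are Lipschitz and positively homogeneous.

A *program* is a tuple $\Phi=(\Phi_1,\dots,\Phi_d)$ of expressions in the *registers* $w=(w_1,\dots,w_d)$, the *clock* $C$ and two *parameters* $K,H$. The first register is called the *alarm* and denoted by $e$, and we require that $\Phi_1\ge 2e-K$. Let $\bar\Phi=\min(C,\Phi^+)$, coordinatewise. For fixed $K,H\ge0$, an *$\varepsilon$-run* is a finite or infinite sequence $(w_t,C_t)$ with $w_t\in[0,\infty)^d$ and

$$\|w_{t+1}-\bar\Phi(w_t,C_t,K,H)\|_\infty\le\varepsilon .$$

It is *quiet* if $e_t\le 0.4\,C_t$ for all $t$.

A *counter machine* has finitely many states and nonnegative counters. In one step, depending on the state and on which counters are zero, it changes state and adds $-1$, $0$ or $1$ to each counter. A Turing machine is *mortal* if it halts from every state and every infinite tape content. We need three classical results.

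**Lemma 2.1 (Minsky [11]).** *For every recursively enumerable $S\subset\mathbb N$, some deterministic counter machine halts from the counter values $(m,0,\dots,0)$ exactly when $m\in S$.*

**Lemma 2.2 (Hooper [5]).** *Mortality of Turing machines is undecidable.*

**Lemma 2.3 (McNaughton [10]).** *If $E(w_1,\dots,w_d,C)$ is an expression, then on the set $0\le w_i\le C$ the function $\min(C,E^+)$ is given by a term built from $w_1,\dots,w_d,C$ using only $\mathbin{\dot-}$.*

The usual statement has $C=1$ and uses the operations $1\mathbin{\dot-}x$ and $\min(1,x+y)=1\mathbin{\dot-}((1\mathbin{\dot-}x)\mathbin{\dot-}y)$. Our version follows by homogeneity. The term can be found by search, since equality of such functions is decidable.

## 3. Basic results and an example

Fix $k\ge\max(I\cup J)$ and let $\Omega=k+1$. For a solution of (1), write

$$y_n=\log_\Omega x_n,\qquad z_n=y_n^+,\qquad P_n=\max_{i\in I}z_{n-i}.$$

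**Lemma 3.1.** *With a constant depending only on the equation,*

$$y_n=P_n-\max_{j\in J}z_{n-j}+O(1).\tag{2}$$

*If $\alpha=\beta_i=\Omega^2$, $A=1$ and $B_j=\Omega^{b_j}$, then*

$$y_n=P_n-Q_n+\theta_n,\quad\text{where } Q_n=\max_{j\in J}(y_{n-j}+b_j)^+\text{ and }1\le\theta_n\le3.\tag{3}$$

*Proof.* A sum of at most $\Omega$ positive terms lies between its largest term and $\Omega$ times that term. ∎

The next lemma lets programs distinguish between cases.

**Lemma 3.2.** *Let $u$, $F_r$ and $g_r\ge0$ be expressions, where $r$ ranges over a finite set, and let $g=\min_r g_r$. Suppose that on some domain we have $g_r+g_s\ge u$ for $r\ne s$, and $F_r-F_s\le\Lambda u$ whenever $g_s\le u/3$, where $\Lambda\in\mathbb N$. Then the expression*

$$\max_r\,\bigl(F_r-3\Lambda(g_r-g)\bigr)$$

*equals $F_s$ at every point of the domain where $g_s\le u/3$.*

*Proof.* At such a point $g=g_s$, and $g_r-g\ge u/3$ for $r\ne s$. ∎

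**Example 3.3.** Consider $x_n=4(1+x_{n-2})/(1+x_{n-1})$. If $x_{-1}\le1$ and $x_0\ge7$, then $x_1\le1$ and $x_2\ge2x_0$, and this repeats forever. The large terms keep the terms between them small, and so they are free to grow.

Such a growing subsequence will be our clock. We use the times between its terms for a computation that is able to stop it.

## 4. Simulating programs

Both theorems are applications of the following result.

**Proposition 4.1.** *From a program $\Phi$ one can compute sets $I,J$ with the following properties.*

*(i) If the special case $(I,J)$ is not bounded, then $\Phi$ has an infinite $0$-run with $K=H=0$ and with $C_t=1$, $e_t=0$ for all $t$.*

*Moreover, there are $\varepsilon>0$, an index $j^*\in J$ and, for all $K,H\in\mathbb N$, a choice of rational coefficients, called* standard*, such that $B_{j^*}=\Omega^{-H}$ is the only coefficient depending on $H$, and the following hold.*

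*(ii) If the standard equation has an unbounded solution, then for all large $R$ there is a quiet $\varepsilon$-run of length $\lfloor R^{1/3}\rfloor$ with $R/2\le C_t\le R$.*

*(iii) For all large $R$, each $w\in[0,R]^d$ determines a solution of the standard equation and a sequence $(w_t,C_t)_{t\ge0}$. Here $w_0=w$, $R\le C_0\le R+3$, every term depends continuously on $w$, and $(C_t)$ is a subsequence of $(z_n)$. If $e_\tau\le0.4\,C_\tau$ for all $\tau<t$, then $(w_\tau,C_\tau)_{\tau\le t}$ is an $\varepsilon$-run and $2\le C_{\tau+1}-C_\tau\le6$ for all $\tau<t$.*

Note that $\varepsilon$ does not depend on $K$ or $H$. In (iii), if the whole sequence is quiet, then the solution is unbounded.

### 4.1. The equation

**Construction 4.2.** We first turn $\Phi$ into a circuit whose nodes are evaluated cyclically. Each node $v$ has a *parent* $\pi(v)$ and possibly an *inhibitor*. Its *gate equation* says that its new value is $p_0\mathbin{\dot-}p_1$, where $p_0$ and $p_1$ are the latest values of the parent and the inhibitor, and $p_1=0$ if there is no inhibitor. The nodes are listed below in the order of evaluation.

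| Node | Parent | Inhibitor |
|---|---|---|
| $c$ | $c'$ | none |
| $s$ | $c$ | $c'$ |
| $M$ | $c$ | $s$ |
| $L$ | $M$ | $s$ |
| $\hat K$ and $\hat H$ | $c$ | $c'$ |
| $\mathrm{neg}_i$, $1\le i\le d$ | $c$ | $\mathrm{out}_i$ |
| $\mathrm{in}_i$, $1\le i\le d$ | $c$ | $\mathrm{neg}_i$ |
| gates for $\bar\Phi$, ending in the nodes $\mathrm{out}_i$ | earlier node | earlier node or none |
| $\kappa$ | $\mathrm{in}_1$ | $\mathrm{neg}_1$ |
| $c'$ | $c$ | $\kappa$ |

The gates for $\bar\Phi$ are given by Lemma 2.3, with inputs $\mathrm{in}_i,c,\hat K,\hat H$. We insert copying nodes so that the $\mathrm{out}_i$ are distinct new nodes and no node has the same parent and inhibitor. In the gate equations of $\hat K$ and $\hat H$, we replace $p_1$ by $p_1\mathbin{\dot-}K$ and $p_1\mathbin{\dot-}H$, respectively. We call $c$ and $c'$ the *clock nodes*. The nodes $s,M,L$ are needed only to protect the clock in Lemma 4.6.

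Let $N$ be the number of nodes and $p=10^N$. Assign to the nodes, in order, the residues $1,10,\dots,10^{N-1}$ modulo $p$. We consider formal integer combinations of nodes. The *norm* of a combination is the sum of the absolute values of its coefficients. By looking at the lowest nonzero coefficient, we see that

$$\text{a combination of norm at most 9 that is congruent to 0 modulo } p \text{ is zero.}\tag{$*$}$$

The *lag* from a node $w$ to a node $v\ne w$ is the least positive residue of $v-w$. Define the following sets.

- $I$ consists of the lags from parents to their children.
- $J_1$ consists of the lags from inhibitors to the nodes they inhibit.
- $J_0$ consists of all $j\in[1,3p]$ that are not congruent to a difference of two (possibly equal) nodes.

Let $J=J_0\cup J_1$ and $k=3p$.

The times $tp\le n<(t+1)p$ form *period* $t$. A time is *at* the node $v$ if it is congruent to $v$, and it is *idle* if it is at no node. We write $v(t)$ for the value of $z$ at the node $v$ in period $t$, and we set

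$$C_t=c(t),\qquad w_t=(\mathrm{out}_i(t-1))_{i=1}^d .$$

If $n$ is at $v$, then by $(*)$ the only non-idle time in $n-I$ is the latest time at the parent of $v$. Likewise, the only possible non-idle time in $n-J$ is the latest time at its inhibitor.

Define the *height* by $h(c)=h(c')=0$ and $h(v)=h(\pi(v))+1$ for the other nodes, and extend it linearly. Write $\vec v=v-\pi(v)$ and $f=c'-c$. We single out two kinds of combinations.

- An *echo* is a combination $w+\vec v$ that is not a node. All echoes have positive height, except for $c'+f$ and $c-f$, which have height $0$.
- A *shadow* is a combination $c+c'-v$, where $v$ is not a clock node. Shadows have negative height.

We use the same names for the times congruent to them. The remaining idle times are *deep*. If $n$ is idle and not an echo, then all times in $n-I$ are idle.

The standard coefficients are those of (3), with exponents that depend on a large integer $a$ to be fixed below:

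- $b_j=-3a,-K,-H$ on the lags from $c'$ to $s,\hat K,\hat H$, respectively, the last of which is $j^*$;
- $b_j=2a$ if $j\in J_0$ is congruent to an echo of positive height minus a clock node;
- $b_j=7a$ if $j\in J_0$ is congruent to an echo of height $0$ minus $L$;
- $b_j=0$ otherwise.

The second and third cases are disjoint by $(*)$, since the heights differ. This completes the construction.

### 4.2. Large solutions contain a clock

For any positive coefficients, (2) gives a $\delta\ge1$ such that

$$y_n\le P_n-\max_{j\in J_0}z_{n-j}+\delta .\tag{4}$$

For the standard coefficients we can take $\delta=3$, whatever $a,K,H$ are, because $b_j\ge0$ on $J_0$. The next two lemmas use only (4). Since the equation is autonomous, we are free to choose the origin of time.

**Lemma 4.3.** *For every $\ell$ there is a $W$, depending only on $\ell$ and the circuit, with the following property. Suppose that $z\le R$ on $[n-W,n]$ and $z_n\ge R-\gamma$, where $\gamma\ge0$ and $R>2\gamma+3W\delta$. Then, for a suitable origin of time, $[n-W,n]$ contains $\ell$ consecutive periods in which $c(t),c'(t)\ge R-\gamma-W\delta$. The last of them ends no earlier than $n-(N+1)p$.*

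*Proof.* Let $m=2\ell+2N+6$ and $W=(m+3)p$. Put $n_0=n$, and for $r<m$ choose $n_{r+1}\in n_r-I$ with $z_{n_{r+1}}=P_{n_r}$. By (4), all these values are at least $R-\gamma-W\delta$. Let $v_r$ be the node with $n_r-n_{r+1}\equiv\vec v_r$.

If $n_r-n_{r'}\in J_0$ for some $r<r'$, then (4) gives $z_{n_r}\le\gamma+W\delta+\delta$, which is impossible. By $(*)$, the sum of any two or three consecutive $\vec v_r$ is therefore a difference of two nodes.

For two terms, this means that one of $v_r,v_{r+1}$ is the parent of the other. Thus either their heights differ by one, or they are the two clock nodes.

Suppose that $h(v_r)$ exceeds both $h(v_{r-1})$ and $h(v_{r+1})$. Then $v_{r-1}$ and $v_{r+1}$ both equal $w=\pi(v_r)$. The sum of the three terms is $v_r+w-2\pi(w)$, which is not a difference of two nodes. Hence the heights first fall, then stay at zero, and then rise.

As heights are less than $N$, the $v_r$ with $N\le r<m-N$ alternate between $c$ and $c'$. For a suitable origin, $n_{m-N},\dots,n_N$ are then consecutive times at the clock nodes. Take the $\ell$ periods preceding the one that contains $n_N$. ∎

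**Lemma 4.4.** *Suppose that $z\le R$ in periods $t_1,\dots,t_2$, and that $c(t),c'(t)\ge R-\gamma$ for $t_1\le t<t_2$. Then $z\le\gamma+N\delta$ at all idle times of periods $t_1+N,\dots,t_2$. Moreover, every idle time that is not a shadow differs by an element of $J_0$ from one of the two clock times of the preceding period.*

*Proof.* Suppose that an idle time $n$ fails the last claim. Then $n\equiv c+v_1-v_2\equiv c'+v_3-v_4$ for some nodes $v_i$. By $(*)$, either $v_2=c$ or $v_3=c$. The former would put $n$ at a node. Thus $n\equiv c+c'-v_4$, and $n$ is a shadow.

By (4), all other idle times of periods $t_1+1,\dots,t_2$ satisfy $z_n\le\gamma+\delta$.

Now let $n\equiv c+c'-v$ be a shadow. A time in $n-I$ is congruent to some $c+c'-v-\vec w$. This combination has negative height, so the time is idle by $(*)$. If it is a shadow, then $v+\vec w$ is a node, so $\pi(w)=v$ and it is the shadow of the child $w$. Since $z_n\le P_n+\delta$, downward induction on $h(v)$ gives the bound, at the cost of one period and one $\delta$ per level. ∎

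When the idle values are small, the solution follows the circuit.

**Lemma 4.5.** *(a) For any coefficients, if $z\le\gamma$ at the idle times of periods $t-3,\dots,t$, then the gate equations with $K=H=0$ hold in period $t$ up to $O(\gamma+1)$. The constant depends on the coefficients.*

*(b) For the standard coefficients, if $y\le0$ at these times, then the gate equations with the given $K,H$ hold in period $t$ up to $O(a)$. The constant is absolute.*

*(c) Suppose that the gate equations hold in period $t$ up to $\gamma$, that $K,H\le C_t$, and that $\|w_t\|_\infty\le C_t+\gamma$. Then, up to errors $O(\gamma)$ with constants depending only on $\Phi$ and the circuit,*

$$w_{t+1}=\bar\Phi(w_t,C_t,K,H),\qquad \kappa(t)=(2e_t-C_t)^+,\qquad c'(t)=C_t\mathbin{\dot-}\kappa(t).\tag{5}$$

*Proof.* At a node, the only non-idle terms in (2) and (3) come from its parent and its inhibitor. This gives (a) and (b). In (c), up to $O(\gamma)$ we have $c'(t-1)=C_t$, $\hat K(t)=K$ and $\hat H(t)=H$, and the nodes $\mathrm{in}_i$ hold $w_t$. All gates are Lipschitz, and (5) follows. ∎

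### 4.3. The clock keeps growing

We now use the standard coefficients. The errors $O(a)$ of Lemma 4.5 would overwhelm the growth of the clock, so we must show that the clock nodes do not suffer from them.

Let $T=N+8$. Period $t$ is *$\sigma$-regular at level $R$* if, throughout periods $t-T,\dots,t-1$, we have $z\le R$ and both clock values are at least $R-\sigma$. Let $\sigma_0=3W$, with $W$ given by Lemma 4.3 for $\ell=T$, and let $\sigma=\sigma_0+6T+3N$. These numbers depend only on the circuit.

**Lemma 4.6.** *The integer $a$ can be chosen, independently of $K$ and $H$, so that the following holds. If period $t$ is $\sigma$-regular at a sufficiently large level $R$, then $y\le0$ at all idle times of periods $t-3,\dots,t$, and $1\le c(t)-c'(t-1)\le3$. If also $\kappa(t)=0$, then $1\le c'(t)-c(t)\le3$.*

*Proof.* In this proof, $O(1)$ depends only on the circuit. We take $a$ large compared to these constants, and $R$ large compared to $a$. In period $t$ we have $z\le R+3p$, so Lemma 4.4 gives $z=O(1)$ at the idle times of periods $t-8,\dots,t$.

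*Step 1: deep times and most echoes.* In periods $t-7,\dots,t$, apply (3) with the lag in $J_0$ given by Lemma 4.4. At deep times $P_n=O(1)$, so $y_n\le O(1)-R$. At echoes of positive height the lag has exponent $2a$, so $y_n\le O(1)-2a$.

*Step 2: the nodes $s,M,L$.* Consider periods $t-4,\dots,t-1$. At $s$ we have $P_n=R+O(1)$ and $Q_n=R-3a+O(1)$, so $s$ has the value $3a+O(1)$.

At $M$ and $L$, idle times at lags with $b_j\le2a$ contribute at most $2a+O(1)$ to $Q_n$. A lag with $b_j=7a$ leads to a time congruent to $M+L-\rho$ or $2L-\rho$, where $\rho$ is an echo of height $0$. These combinations have norm $5$, so by $(*)$ the time is deep and contributes nothing. Thus $Q_n$ is the value of $s$. It follows that $M$ has the value $R-3a+O(1)$, and $L$ has the value $R-6a+O(1)$.

*Step 3: the other idle times.* Consider periods $t-3,\dots,t$. A shadow or an echo of height $0$, minus $L$, has norm $4$. So the distance from such a time to the time at $L$ in the preceding period lies in $J_0$. At shadows $P_n=O(1)$, which gives $y_n\le O(1)+6a-R$. At echoes of height $0$ the lag has exponent $7a$, which gives $y_n\le O(1)-a$. Together with Step 1, this proves that $y\le0$ at all idle times.

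We need a better bound at the echoes $L\pm f$, which have height $2$. If $w+\vec v=L\pm f$, then $\pi(v)$ is a clock node, so $v\ne L$ and hence $w=L$. At these times we therefore have $P_n\le R-6a+O(1)$, and so $y_n\le O(1)-8a$, in periods $t-3,\dots,t-1$. In period $t$ they occur after both clock times and do not matter.

*Step 4: the clock.* Let $n$ be a clock time of period $t$. We claim that no idle time $n-j$ contributes to $Q_n$.

- If $b_j\le0$, this follows from $y_{n-j}\le0$.
- If $b_j=2a$, then $n-j$ is congruent to a combination of negative height and norm at most $5$. It is thus deep or a shadow, and $y_{n-j}+2a<0$.
- If $b_j=7a$, then $n-j$ is congruent to $L\pm f$ or $L\pm2f$. The former times satisfy $y\le O(1)-8a$, and the latter are deep.

Hence $Q_n=0$ at $c$, and $Q_n=\kappa(t)$ at $c'$. In both cases $P_n$ is the preceding clock value, and (3) finishes the proof. ∎

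We fix such an $a$.

**Lemma 4.7.** *There is an $\varepsilon$, independent of $K$ and $H$, with the following property. Suppose that period $t_0$ is $\sigma_0$-regular at a sufficiently large level $R$, and that $e_\tau\le0.4\,C_\tau$ for $t_0\le\tau<t$. Then periods $t_0,\dots,t$ are $\sigma$-regular at levels at least $R$. Each clock value from $c(t_0)$ to $c(t)$ exceeds the preceding one by an amount in $[1,3]$, and $(w_\tau,C_\tau)_{t_0\le\tau\le t}$ is an $\varepsilon$-run.*

*Proof.* We use induction. Suppose that period $\tau<t$ is $\sigma$-regular. By Lemmas 4.6 and 4.5, the equations (5) hold up to some $\varepsilon=O(a)$.

At $\kappa$ we have $P_n\le0.4\,C_\tau+O(a)$ and $Q_n\ge0.6\,C_\tau-O(a)$. Thus $\kappa(\tau)=0$, and Lemma 4.6 gives the increments. Each node exceeds its parent by at most $3$, so all values of $z$ in period $\tau$ are at most $C_\tau+3N$.

In periods $\tau+1-T,\dots,\tau$, all values are therefore at most $R'=\max(R,c'(\tau)+3N)$. By the bounds on the increments, the clock values there are at least $R-\sigma_0$ and at least $c'(\tau)-6T-\sigma_0$. Hence period $\tau+1$ is $\sigma$-regular at level $R'$. ∎

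### 4.4. Proof of Proposition 4.1

(i) Take an unbounded solution, and times $n$ at which $z_n=R$ is the largest value so far, with $R\to\infty$. Lemmas 4.3, 4.4 and 4.5 give any prescribed number of consecutive periods in which the clock values are $R+O(1)$ and (5) holds with $K=H=0$ up to $O(1)$. In these periods $\kappa(t)=O(1)$, so $e_t\le R/2+O(1)$.

Divide by $R$ and pass to a limit. We obtain arbitrarily long $0$-runs in $[0,1]^d$ with $C_t=1$ and $e_t\le1/2$, and by compactness an infinite one. In it $e_{t+1}\ge2e_t$ for all $t$, so $e_t=0$.

(ii) Take an unbounded solution and a large $R$, and define three times:

- $n_2$ is the first time with $z>R$;
- $n_0<n_2$ is the last time such that $z\le R-2\sqrt R$ on $(n_0-k,n_0]$;
- $n_1$ is the first time after $n_0$ with $z>R-\sqrt R$.

Since $z_n\le P_n+3$, both $n_1-n_0$ and $n_2-n_1$ are at least $\sqrt R/3-1$.

Apply Lemma 4.3 at $n_1$, with the level $z_{n_1}$ and $\gamma=0$. It gives a $\sigma_0$-regular period $t_0$ that starts within $O(1)$ of $n_1$. By Lemma 4.7, it suffices to prove that $e_t\le0.4\,C_t$ for $t_0\le t\le t_0+R^{1/3}$.

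Suppose that this first fails at $t$. Period $t$ is then regular, so $z=0$ at the idle times of period $t-1$. By the choice of $n_0$, one of the first $k$ times from the start of period $t+N+5$ has $z>R-2\sqrt R$. Apply Lemma 4.3 at that time, with $\gamma=2\sqrt R$ and $\ell=3N+20$. We obtain clock values $R-O(\sqrt R)$, relative to some origin, on an interval that covers our periods $t-N-5,\dots,t+2$.

The two residue classes carrying these values differ by $f$. They are not idle, as period $t-1$ shows. By $(*)$ they are $c$ and $c'$, so the two origins agree modulo $p$.

Lemmas 4.4 and 4.5 now give (5) in periods $t$ and $t+1$, with $K=H=0$ and errors $O(\sqrt R)$. Up to such errors, we get in turn $e_{t+1}\ge0.8R$, $\kappa(t+1)\ge0.6R$ and $c'(t+1)\le0.4R$. This contradicts $c'(t+1)=R-O(\sqrt R)$.

(iii) In all negative periods, prescribe $y=-2R$ at idle times. At the nodes, prescribe

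$$c=c'=R,\quad s=3a+1,\quad M=R-3a,\quad L=R-6a,\quad \mathrm{out}_i=w_i,$$

and $0$ elsewhere. Use the last $k$ of these values as initial conditions. Period $0$ is then $0$-regular at level $R$.

The prescribed past is not a solution. However, in the periods before the one under consideration, the proofs of Lemmas 4.4 and 4.6 use only the inequality $y_n\le P_n-Q_n+3$ at idle times and equation (3) at $s,M,L$. The prescribed values satisfy both, so Lemma 4.7 applies with $t_0=0$. Continuity is clear from (1). ∎

## 5. A single varying coefficient

**Theorem 5.1.** *Let $S\subset\mathbb N$ be recursively enumerable. There are an equation (1) with positive rational coefficients, an index $j^*\in J$ and an integer $\Theta\ge2$ such that the following holds for all $m\in\mathbb N$. With $B_{j^*}$ replaced by $\Theta^{-2^m}$, the equation has an unbounded solution if and only if $m\in S$.*

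*Proof.* The idea is to store the counters of a machine as multiples of a unit that doubles at every step, so that errors stay small compared to the unit. Halting restores the initial configuration. Without halting, the unit catches up with the clock in logarithmic time and sets off the alarm.

*The machine.* By Lemma 2.1, there is a machine with states $1,\dots,q_f$, counters $1,\dots,\nu$ and an additional test, numbered $0$, that behaves as follows. Test $0$ reports "positive" at the steps $t<m$ and "zero" afterwards. The machine starts in state $1$ with empty counters, and increments the first counter while test $0$ is positive. It then runs the machine for $S$. If that halts, it empties the counters and enters $q_f$. Thus it reaches $q_f$ if and only if $m\in S$.

*The program.* The registers are $e,u,v,r_1,\dots,r_\nu$, and we write $r_0=H-u$. A *case* is a tuple $\xi=(q,o_0,\dots,o_\nu)$ of a state and test outcomes $o_i\in\{0,1\}$, where $o_1=\dots=o_\nu=0$ if $q=q_f$. Let $g_\xi$ be the maximum of the following terms:

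- $0$, $\;8q_fu-C$, and $8r_i-C$ for $1\le i\le\nu$;
- $K-2u$ and $3|v-qu|-u$;
- for $0\le i\le\nu$, the term $3r_i-u$ if $o_i=0$, and $2u-3r_i$ if $o_i=1$.

If $q\ne q_f$, and in case $\xi$ the machine enters $q'$ and adds $\Delta_i$ to counter $i$, let $F_\xi$ be the update

$$(u,v,r_i)\mapsto(2u,\;2q'u,\;2r_i+2\Delta_iu).$$

If $q=q_f$, let $F_\xi$ be the *reset* $(u,v,r_i)\mapsto(K,K,0)$.

For nonnegative registers and parameters, distinct cases satisfy $g_\xi+g_\zeta\ge u$. If $g_\zeta\le u/3$, then $K\le3u$, and if $\zeta$ is a reset, also $r_i\le u$ for $i\ge1$. Hence every coordinate of $F_\xi-F_\zeta$ is at most a constant times $u$. We combine the updates by Lemma 3.2, and update the alarm by $2e-K+30g$.

Apply Proposition 4.1. Fix an integer $K\ge1$ with $\eta=\varepsilon/K\le1/(100q_f)$, and let $H=2^mK$ and $\Theta=\Omega^K$. We divide all runs by $K$, so that from now on $K=1$, $H=2^m$ and the error is $\eta$.

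*Following the machine.* Call a step *good* if $g\le1/10$. At a good step $u\ge0.45$, so the minimizing case satisfies $g_\xi\le u/3$. Also $F_\xi\le C$ when $C\ge1$. The new values of $u,v,r_i$ are therefore within $\eta$ of $F_\xi^+$. Call a time a *start* if $(u,v,r_i)$ is within $\eta$ of $(1,1,0)$.

Suppose that time $0$ is a start, that steps $0,\dots,t-1$ are good, and that the machine does not reach $q_f$ before step $t$. Let $(q,n_1,\dots,n_\nu)$ be its configuration at step $t$. We claim that at time $t$

$$|u-2^t|\le2\eta\,2^t,\qquad|v-qu|\le2q_f\eta,\qquad|r_i-n_iu|\le4\eta\,2^t\quad(i\ge1).\tag{6}$$

These bounds make all terms in the second and third items of the list negative for the true case $\xi$. For test $0$, the term is $5u-3\cdot2^m$ when $t<m$, and $3\cdot2^m-4u$ when $t\ge m$. The first item is common to all cases, so $g=g_\xi$, and a good step applies the correct update.

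The claim now follows by induction. In step $t$, the error of $u$ at most doubles and gains $\eta$. The error $|r_i-n_iu|$ at most doubles and gains $(t+2)\eta$, since the new counter value is at most $t+1$. Finally, $1+\sum_{t\ge0}(t+2)2^{-t-1}=4$.

*If $m\in S$,* apply (iii) with $e=0$, $u=v=1$, $r_i=0$ and a large $R$. By (6), the registers stay below a bound depending only on $m$ until the machine reaches $q_f$. Hence $g=0$ and $e\le\eta$ at every step. The reset produces a new start, and the argument repeats. The run is quiet forever, so the solution is unbounded.

*If $m\notin S$,* consider a quiet run with $R/2\le C_t\le R$, where $R$ is large. After a step that is not good we have $e\ge2-\eta$, and from then on $e-1-\eta$ at least doubles at every step. So all steps except the last $O(\log R)$ are good.

At a good step $0.45\le u\le R$, and $u-\eta$ at least doubles unless the step is a reset. Thus at most $O(\log R)$ consecutive good steps can pass without a reset. A reset produces a start, after which the good steps follow the machine and contain no further reset. The whole run therefore has length $O(\log R)$. By (ii), all solutions are bounded. ∎

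Taking $S$ to be undecidable, or to be the set of even numbers, gives the following.

**Corollary 5.2.** *For some fixed $I$ and $J$, it is undecidable from the positive rational coefficients whether all solutions of (1) are bounded. For some fixed $I$ and $J$, the set of coefficients for which all solutions are bounded meets a line in a set with infinitely many components, and so it is not semialgebraic.*

## 6. The classification of special cases

We now allow arbitrary coefficients, so in the direction of boundedness we can use only part (i) of Proposition 4.1.

**Theorem 6.1.** *It is undecidable, given $I$ and $J$, whether the special case $(I,J)$ is bounded.*

*Proof.* From a Turing machine we build a program whose special case is bounded exactly when the machine is mortal. Lemma 2.2 then gives the result.

Expressions cannot divide, so we store the tape using an invertible integer matrix. A timer restarts the simulation before errors grow large. The timer is seeded by $K$, so it cannot cause repeated restarts in the runs of (i), where $K=0$. Nondeterministic choices are read from the digits of a real register.

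*Moves.* Let the tape symbols be $1,\dots,m$, and assume that the head moves at every step. Number the pairs of a state and a scanned symbol by $1,\dots,m'$, and call them *controls*. The rest of the tape is kept in two stacks, in which the extra symbol $0$ stands for an unvisited cell.

A *move* is a triple $(q,j,q')$ describing one step. In control $q$, the machine pushes the written symbol $i$ on one stack and pops $j\in\{0,\dots,m\}$ from the other. The control $q'$ consists of the new state and the symbol $j$, or of the new state and any tape symbol if $j=0$.

The machine is immortal exactly when there is an infinite sequence of moves in which consecutive controls agree and every pop that matches an earlier push returns the pushed symbol. In that case there is such a sequence in which all unmatched pops return $0$.

*The program.* Choose $\lambda\ge8m+2$ so that $b=\lambda+1/\lambda$ is an integer, and let $G(x,x')=(bx-x',x)$. Both $G$ and $G^{-1}$ are integer matrices. The vectors $(1,1/\lambda)$ and $(1,\lambda)$ are eigenvectors of $G$, with eigenvalues $\lambda$ and $1/\lambda$.

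The program has registers $e$ and $\omega$, and the following signed variables: a number $v$ for the control, a unit $U=(u,u')$, a timer $V=(V_1,V_2)$, and stacks $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$. A signed coordinate with update $F$ is stored as the difference of two registers with updates $F$ and $-F$.

There is a *rule* for every move and a *reset* rule for every control. They involve integers $\mu$ and $\Lambda$, chosen below.

- The rule for a move $(q,j,q')$ to the right, writing $i$, keeps $U$ and performs
$$X\leftarrow G^{-1}X+4iU,\quad Y\leftarrow G(Y-4jU),\quad v\leftarrow q'u,\quad V\leftarrow G^\mu V.$$
Its conditions are $3|v-qu|\le u$, $\;|Y_1-4ju|\le u$, $\;|X_1^{\rm new}-4iu|\le u$ and $C\le\Lambda u$. For moves to the left, exchange $X$ and $Y$.
- The reset to $q$ performs
$$X,Y\leftarrow0,\quad U\leftarrow V,\quad v\leftarrow qV_1,\quad V\leftarrow(K,0).$$
Its condition is $C\le\Lambda V_1$.

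Every rule has the further condition that all new signed coordinates have absolute value at most $C$.

Let $L_0\ge2$ bound the Lipschitz constants of the updates of $(v,U,X,Y)$ in the rules for moves. Choose $\mu$ with $\lambda^\mu\ge L_0^2$. Let $\Lambda_0=100(m+m')$, and choose $\Lambda\ge20\Lambda_0\lambda^\mu$.

Number the rules $1,\dots,n$, and let $n'=3n+3$. Let $D_r$ be the maximum of $0$ and the amounts by which the conditions of rule $r$ fail. Put

$$g_r=\max\bigl(0,\;3rC-n'\omega,\;n'\omega-(3r+1)C\bigr).$$

Thus $g_r=0$ exactly when $\omega/C$ lies in $Z_r=[3r/n',(3r+1)/n']$. Rule $r$ also performs $\omega\leftarrow n'\omega-3rC$.

We have $g_r+g_s\ge C$ for $r\ne s$. So Lemma 3.2 applies, with $C$ in the role of $u$, on the domain where the registers and $K$ lie in $[0,2C]$. We use it to combine the updates, and to combine the $D_r$ into one expression $D$. The alarm is updated by $2e-K+g+D^+$. Let $(I,J)$ be given by Proposition 4.1.

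*If $(I,J)$ is not bounded,* take the run given by (i). Since $e_t=0$ throughout, every step has $g=0$ and $D=0$. It therefore applies one rule exactly, with all conditions satisfied.

After a reset we have $V=0$, which forbids any further reset. Eventually only moves occur, and $U$ is constant with $u\ge1/\Lambda$. The condition on $v$ forces consecutive controls to agree.

Pushing and popping the same symbol are inverse maps. By induction on the nesting of pushes and pops, a stack has the same value just before a matching pop of $j$ as it had just after the push of $i$. Its first coordinate is then within $u$ of both $4iu$ and $4ju$, so $i=j$. Hence the machine is immortal.

*If the machine is immortal,* fix an infinite sequence of moves whose unmatched pops return $0$. Use the standard coefficients with $H=0$, with $K$ large compared to $\varepsilon$, and apply (iii) with $R$ large compared to $K$. Write $R_t=R+2t$. While the run is quiet, we have $R_t\le C_t\le3R_t$.

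We prescribe a schedule of rules $r_0,r_1,\dots$, divided into rounds. A round consists of a reset to the first control of our sequence, followed by its first $\ell$ moves. Here $\ell$ is the least number such that $K\lambda^{\mu(\ell+1)}>R_t/\Lambda_0$, where $t$ is the time following these moves. Thus

$$R_t/(\Lambda_0\lambda^\mu)<K\lambda^{\mu\ell}\le R_t/\Lambda_0 .\tag{7}$$

Start with $V=(R/\Lambda_0)(1,1/\lambda)$, with $\omega$ still to be chosen, and with all other variables zero. We first show that as long as $\omega_t/C_t\in Z_{r_t}$, the conditions of the scheduled rules hold. It follows that $e_t\le\varepsilon$, so the run stays quiet.

Write $V$ in the eigenbasis of $G$. Since $K$ is large compared to $\varepsilon$, after $l$ moves of a round the expanding coordinate lies between $K\lambda^{\mu l}/2$ and $2K\lambda^{\mu l}$. The contracting coordinate is $O(K)$. By (7), or by the initial choice of $V$, at each reset time $t$ we have

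$$V=u^*(1,1/\lambda)+O(K),\qquad R_t/(2\Lambda_0\lambda^\mu)\le u^*\le2R_t/\Lambda_0 .$$

Compare the round that follows with the error-free round in which $U=u^*(1,1/\lambda)$. There, a stack with contents $j_0j_1\cdots$, read from the top, has the value $\bigl(\sum_l4j_l\lambda^{-l}\bigr)U$. The terms with $l\ge1$ sum to at most $1/2$. A round lasts $O(\log R_t)$ steps, so $C\le4R_t$ throughout it. By the choice of $\Lambda_0$ and $\Lambda$, all conditions hold with a margin proportional to $R_t$.

In the actual round, $(v,U,X,Y)$ deviates from these values by $O(KL_0^\ell)$. This is $O(K\sqrt{R_t})$ by (7) and the choice of $\mu$. For large $R$ the conditions therefore still hold.

It remains to choose $\omega_0$. We construct nested closed intervals $A_t\subset[0,R]$ of initial values such that $\omega_t/C_t$ maps $A_t$ onto $Z_{r_t}$. All the $Z_r$ lie in $[3/n',1-2/n']$, so $A_0$ exists by continuity.

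Given $A_t$, the run is quiet up to time $t$ on all of $A_t$. At points mapped to the two endpoints of $Z_{r_t}$, the ratio $\omega_{t+1}/C_{t+1}$ is within $O((\varepsilon+1)/R)$ of $0$ and of $1$. By continuity, it maps some closed subinterval $A_{t+1}$ onto $Z_{r_{t+1}}$.

A point of $\bigcap_tA_t$ gives an infinite quiet run, and hence an unbounded solution. ∎

## 7. Future work

Our equations have very large order, and we have made no attempt to reduce it. It would be interesting to find the least order at which the region of boundedness can fail to be semialgebraic.

The proofs use $\alpha,A>0$, which ensures that the running maximum of $z_n$ grows at most linearly. We do not know whether the classification remains undecidable when restricted to $A=0$, or to equations whose nonzero coefficients all equal $1$.

Finally, our arguments say nothing about solutions of moderate size, so they leave open the decidability of global asymptotic stability for (1).
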